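\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\allowdisplaybreaks

\begin{document}

\title[Dissipation threshold for a tropical climate model]{The dissipation threshold for global well-posedness of a tropical climate model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional tropical climate model without thermal diffusion, with dissipation of order $a\in(0,2]$ on the barotropic mode and of order $b\in[2,3]$ on the first baroclinic mode. Li and Titi proved global well-posedness for $a=b=2$, and later work reached $a/2+b\ge3$. We prove global well-posedness for large data and forces whenever $a+b\ge3$, the critical line included. In particular, the barotropic Laplacian in the model of Li and Titi can be replaced by its square root. For the forced problem the condition is sharp: whenever $a+b<3$, we construct a solution that starts from rest and blows up in finite time, while the forces stay bounded in a class in which the problem is locally well posed.
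\end{abstract}

\maketitle

\section{Introduction}

Frierson, Majda and Pauluis \cite{FMP} modelled the large-scale tropical circulation by keeping two vertical modes of the primitive equations. The unknowns are the barotropic velocity $u$, the first baroclinic velocity $v$, the temperature $\theta$ and the pressure $p$. We consider the following dissipative version on $\R^2$:
\begin{align}
&\partial_tu+(u\cdot\nabla)u+\Lambda^au+\nabla p+\dv(v\otimes v)=f,\qquad \dv u=0,\label{u}\\
&\partial_tv+(u\cdot\nabla)v+\Lambda^bv+\nabla\theta+(v\cdot\nabla)u=g,\label{v}\\
&\partial_t\theta+u\cdot\nabla\theta+\dv v=h,\label{th}
\end{align}
with initial data $(u_0,v_0,\theta_0)$ and given forces $f,g,h$. Here $\Lambda=(-\Delta)^{1/2}$, and we always assume $0<a\le2\le b\le3$, except when quoting earlier work.

The following results concern the unforced system. For $a=b=2$, Li--Titi \cite{LT} obtained a unique global strong solution for $H^1$ data with $\theta_0\in L^\infty$. Liu and Zhao removed the last assumption; see the account in In--Kim--Kim \cite{IKK}, where stability and decay of small solutions are proved. For smooth data, global regularity was proved by Dong--Wang--Wu--Zhang \cite{DWWZ} for $a+b=4$, $2<b\le3$, and by Dong--Wu--Ye \cite{DWY} in the larger range
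\[
a/2+b\ge3,\qquad 0<a<2 .
\]
It also holds without barotropic dissipation if $b>3$ \cite{DWWYZ}, and for $a+b\ge4$, $2<a<4$ \cite{Ye20}. When $b=2$, none of these results allows $a<2$. That case was treated in \cite{Ye17}, but with full thermal diffusion added. For each $b\in[2,3)$, we halve the order of barotropic dissipation required in \cite{LT,DWY}, and we show that no further reduction is possible when forces are allowed.

We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, abbreviate $L^p(0,T;X)$ to $L^pX$, and set $X_q=H^1\cap W^{1,q}$. Let the exponents $m,r$ satisfy
\begin{equation}\label{exp}
2\le m\le r<\infty,\qquad \frac2r<a,\qquad \frac2m-\frac2r\le b-2 .
\end{equation}
For instance, any $m=r\ge2$ with $ar>2$ will do. We assume
\begin{equation}\label{data}
\begin{gathered}
u_0\in X_r,\quad \dv u_0=0,\quad v_0\in L^2,\quad\Lambda^{b-1}v_0\in L^2\cap L^r,\quad\theta_0\in X_m,\\
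(f,g,h)\in L^\infty_{\rm loc}\big([0,\infty);X_r\times(L^2\cap L^r)\times X_m\big).
\end{gathered}
\end{equation}
A \emph{strong solution} on $[0,T]$ is a solution such that
\begin{gather*}
u\in L^\infty X_r\cap L^2H^{1+a/2},\qquad v\in L^\infty H^{b/2}\cap L^2H^b,\qquad\theta\in L^\infty X_m,\\
\nabla u\in L^1L^\infty,\qquad(\partial_tu,\partial_tv,\partial_t\theta)\in L^2L^2 .
\end{gather*}
We call data, forces or solutions \emph{smooth} if they are $C^\infty$ in time with values in every $H^n$.

\begin{theorem}\label{main}
Assume \eqref{exp} and \eqref{data}. Then \eqref{u}--\eqref{th} has a unique strong solution on some interval $[0,T]$. If
\[
a+b\ge3,
\]
then it has a unique strong solution on $[0,T]$ for every $T>0$. The solution is smooth if the data and forces are.
\end{theorem}

\begin{theorem}\label{blow}
Let $a+b<3$. There are exponents satisfying \eqref{exp}, and forces satisfying \eqref{data} and smooth for $t<1$, such that the solution with zero initial data is smooth on $[0,1)$ and
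\[
\limsup_{t\to1}\|\nabla\theta(t)\|_m=\infty,\qquad\int_0^1\|\nabla u\|_\infty\,dt=\infty .
\]
\end{theorem}

\begin{remark}
(i) If $b=2$ and $1<a\le2$, one may take $m=r=2$, so $H^1$ data suffice. Without forces, $\theta$ stays bounded if $\theta_0$ is bounded, by the first step in the proof of Proposition \ref{lip}. Thus the case $a=2$ contains the theorem of \cite{LT}. At the endpoint $(a,b)=(1,2)$, data in $H^1\cap W^{1,r}$ for some $r>2$ suffice.

(ii) The forces in Theorem \ref{blow} are bounded in the spaces \eqref{data} through $t=1$, but we do not claim that they are smooth there. We do not decide whether blow-up occurs with smooth or zero forces.
\end{remark}

Following Li--Titi, we use a pseudo baroclinic velocity and an effective flux. They show that $\dv v$ equals $\Lambda^{2-b}\theta$ up to a smoother term. Hence \eqref{u} contains a buoyancy force in which the unknown $v$ plays the role of gravity. We absorb this force into the vorticity, as Hmidi--Keraani--Rousset \cite{HKR} did for the critical Boussinesq system; combined quantities also appear in \cite{DWY}. Since gravity is not constant here, this produces a term containing $\theta$ times the highest derivative of the baroclinic velocity. The main new point is that the energy alone bounds the material derivative of $\theta$ in $L^1L^{q_0}$, where $q_0=4/\min\{a,1\}$. This is exactly the bound needed to absorb the new term, on each of a controlled number of time intervals.

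The proof of Theorem \ref{blow} uses nested layers, each amplified by the previous ones. This strategy is due to C\'ordoba and Mart\'inez-Zoroa \cite{CM}. See \cite{CLM,AB} for the inviscid Boussinesq system and \cite{CMZ} for the Navier--Stokes equations with dissipation of small order. Our layers are thin convective fingers, computed by an amplitude expansion in the spirit of Grenier \cite{Gr}. To cover the whole range $a+b<3$, we use quadratic wave interactions to bring the centre of each finger to rest before the next one starts.

Section \ref{pre} collects linear estimates. The existence and uniqueness parts of Theorem \ref{main} are proved in Sections \ref{ex} and \ref{un}, and Theorem \ref{blow} in Section \ref{bl}.

\section{Preliminaries}\label{pre}

We write $D_t=\partial_t+u\cdot\nabla$, $\omega=\curl u$, and
\[
\alpha=a+b-2,\qquad L(t)=\int_0^t\|\nabla u\|_\infty\,ds,\qquad J=(1+\Lambda^b)^{-1},\qquad\Gamma=-\Delta J .
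\]
The critical line is $\alpha=1$. The operator $\Gamma$ has order $2-b$, so it maps $L^p$ to $L^q$ if $1<p\le q<\infty$ and $2/p-2/q\le b-2$. Define also
\[
R=\Lambda^{-1}\curl\quad\text{if }\alpha=1,\qquad R=(1+\Lambda^a)^{-1}\Gamma\curl\quad\text{if }\alpha>1 .
\]
Then $R$ has order $1-\alpha$. The operator $R_1=\Lambda^aR-\Gamma\curl$ equals $\Lambda^aJR$ in the first case and $-R$ in the second. So $R$ and $R_1$ are bounded on $L^q$ for $1<q<\infty$. Finally, $\Delta_j$ is the Littlewood--Paley projection to $|\xi|\sim2^j$.

\begin{lemma}[Commutator estimates]\label{com}
The operator $\Gamma$ is bounded on $L^q$ for $1\le q\le\infty$. If $\mathcal T$ is $\Delta_j$, $\Gamma$ or $R$, then
\[
\|[\mathcal T\partial_i,F_1]F_2\|_q\le C\|\nabla F_1\|_{p_1}\|F_2\|_{p_2},\qquad\frac1q=\frac1{p_1}+\frac1{p_2},
\]
for $1<q,p_2<\infty$ and $1<p_1\le\infty$, uniformly in $j$.
\end{lemma}

\begin{proof}
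For convolution with a kernel $k\in W^{1,1}$, the commutator is
\[
\int\partial_ik(y)\big(F_1(x-y)-F_1(x)\big)F_2(x-y)\,dy,
\]
and the estimate holds with constant $\||y|\nabla k\|_1$. This covers $\Delta_j$, and $\Gamma=1-J$ when $b=2$. For $\Gamma$ with $b>2$ and $R$ with $\alpha>1$, the kernels $k_j$ of $\mathcal T\Delta_j$ satisfy $\|k_j\|_1+\||y|\nabla k_j\|_1\le C2^{-c|j|}$, and we sum over $j\in\mathbb Z$. For $\alpha=1$, the components of $R$ are Riesz transforms, and the estimate is Calder\'on's commutator theorem \cite{Ca}.
\end{proof}

We use this lemma through the identities $[\mathcal T,u\cdot\nabla]=\sum_i[\mathcal T\partial_i,u^i]$ and $\partial_i[\Gamma,v]\theta=[\Gamma\partial_i,v]\theta-\partial_iv\,\Gamma\theta$.

\begin{lemma}[Transport and diffusion]\label{td}
Let $r\ge2$, $ar>2$ and $\dv u=0$. Let $G$ be a smooth solution of $D_tG+\Lambda^aG=F$ on $[0,T]$, and put $\cN(t)=\|G(0)\|_r+\int_0^t\|F\|_r\,ds$. There is $r_1>r$ such that, for every integer $n\ge0$,
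\begin{gather}
\|G(t)\|_r+\|G\|_{L^r(0,t;L^{r_1})}\le C\cN(t),\label{td1}\\
\int_0^t\sum_{j\ge0}\|\Delta_jG\|_\infty\,ds\le C\Big(t\,2^{2n/r}+2^{(2/r-a)n}(1+L(t))\Big)\cN(t),\label{td2}
\end{gather}
with $C=C(a,r,T)$.
\end{lemma}

\begin{proof}
We use the inequalities
\[
\int|G|^{r-2}G\,\Lambda^aG\,dx\ge\frac2r\big\|\Lambda^{a/2}|G|^{r/2}\big\|_2^2,\qquad
\big\|\Lambda^{a/2}|\Delta_jG|^{r/2}\big\|_2^2\ge c2^{aj}\|\Delta_jG\|_r^r
\]
of \cite{Ju} and \cite{ChMZ}. The first, with the $L^r$ energy estimate and the Sobolev embedding, gives \eqref{td1}. Both together, with Lemma \ref{com}, give
\[
\frac d{dt}\|\Delta_jG\|_r+c2^{aj}\|\Delta_jG\|_r\le C\|F\|_r+C\|\nabla u\|_\infty\|G\|_r .
\]
Integrate this for $j\ge n$, use \eqref{td1} for $j<n$, and apply Bernstein's inequality.
\end{proof}

We recall two standard parabolic estimates:
\begin{gather}
\|\nabla^je^{-t\Lambda^b}F\|_q\le Ct^{-(j+2/p-2/q)/b}\|F\|_p,\qquad1\le p\le q\le\infty,\label{heat}\\
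\|\Lambda^bw\|_{L^{4/3}L^q}\le C\|\Lambda^{b-1}w(0)\|_q+C\|(\partial_t+\Lambda^b)w\|_{L^{4/3}L^q},\qquad1<q<\infty .\label{mr}
\end{gather}
The second is maximal regularity, combined with $t^{-1/b}\in L^{4/3}(0,T)$. When $\alpha=1$, a direct use of \eqref{heat} misses the next estimate by a logarithm.

\begin{lemma}[An endpoint estimate]\label{end}
Let $\alpha\ge1$ and $q_0=4/\min\{a,1\}$. Then
\[
\int_0^T\|\nabla e^{-t\Lambda^b}(F_1F_2)\|_{q_0}\,dt\le C_T\|F_1\|_{H^{a/2}}\|F_2\|_2 .
\]
\end{lemma}

\begin{proof}
Suppose first that $|F|\le\mathbf 1_E$. Substitute $t=\lambda^b$, use \eqref{heat} with $p=q_0$ and $p=1$, and note that $b-2\ge1-4/q_0$. This gives
\[
\int_0^T\|\nabla e^{-t\Lambda^b}F\|_{q_0}dt\le C_T\int_0^\infty\lambda^{1-4/q_0}\min\big\{|E|^{1/q_0},\lambda^{2/q_0-2}|E|\big\}\,d\lambda\le C_T|E|^{1/q_0'} .
\]
Decomposing a general $F$ into dyadic level sets, we bound the left side by $C_T\|F\|_{L^{q_0',1}}$. Let $1/q_1=1/2-1/q_0$. The Sobolev and H\"older inequalities in Lorentz spaces \cite{ON} give $H^{a/2}\subset L^{q_1,2}$ and $L^{q_1,2}\cdot L^2\subset L^{q_0',1}$, which completes the proof.
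\end{proof}

\section{Global existence}\label{ex}

We first estimate a smooth solution on a subinterval $[0,T']$ of $[0,T]$. Time norms are taken over this subinterval. Constants depend on $T$, the exponents and the norms in \eqref{data}, but not on $T'$. The coupling terms cancel in the energy identity, so
\begin{equation}\label{en}
\|(u,v,\theta)\|_{L^\infty L^2}+\|u\|_{L^2H^{a/2}}+\|v\|_{L^2H^{b/2}}\le C .
\end{equation}
The first proposition holds on both sides of the critical line.

\begin{proposition}[Control by the Lipschitz norm]\label{cond}
If $L(T')\le L_0$, then all the norms in the definition of a strong solution are bounded by $C(L_0)$. Moreover, there is $T_0>0$, with the same dependence as the constants, such that $L(t)\le1$ for $t\le\min\{T_0,T'\}$.
\end{proposition}

\begin{proof}
Let $Z=\|(\nabla u,\nabla v,\nabla\theta)\|_2^2$. Testing the system with $-\Delta(u,v,\theta)$ gives
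\[
\tfrac12Z'+\|(\Lambda^{a/2}\nabla u,\Lambda^{b/2}\nabla v)\|_2^2\le C\|\nabla u\|_\infty Z+C\big(1+\||v||\nabla u|\|_2\big)\|\Delta v\|_2+CZ^{1/2}.
\]
Here $\||v||\nabla u|\|_2^2\le\|v\|_4^2\|\nabla u\|_4^2\le C\|\nabla u\|_\infty Z$ and $\|\Delta v\|_2^2\le Z+\|\Lambda^{b/2}\nabla v\|_2^2$. Gronwall's inequality bounds $Z$ and the time integral of the dissipation. So $v$ is bounded in $L^\infty H^1\cap L^2H^2\subset L^4L^\infty$. Then $(\partial_t+\Lambda^b)v$ is bounded in $L^2L^2$, and $v$ in $L^\infty H^{b/2}\cap L^2H^b$. The equations now bound the time derivatives.

Next let $Z_1=\|\omega\|_r+\|\nabla\theta\|_m$. We have
\[
\|\nabla^2(v\otimes v)\|_r\le C\|v\|_\infty\|\nabla^2v\|_r,\qquad\|\nabla^2v\|_r+\|\nabla^2v\|_m\le C(1+\|\Lambda^bv\|_m),
\]
the latter by \eqref{exp}. The equations for $\omega$ and $\nabla\theta$ therefore give $Z_1(t)\le C+C\|\Lambda^bv\|_{L^{4/3}(0,t;L^m)}$. On the other hand,
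\[
\|(\partial_t+\Lambda^b)v\|_m\le C(1+\|v\|_{H^2})+C(1+\|v\|_\infty)Z_1 .
\]
By \eqref{mr} and Gronwall's inequality for $Z_1^{4/3}$, both $Z_1$ and $\|\nabla^2(v\otimes v)\|_{L^1L^r}$ are bounded.

Finally, as long as $L(t)\le1$, estimate \eqref{td2} for $\omega$ gives $L(t)\le C(t2^{2n/r}+2^{(2/r-a)n})$. Choose $n$ and then $T_0$ so that this is at most $1/2$ for $t\le T_0$, and argue by continuity.
\end{proof}

Define the following variants of the pseudo baroclinic velocity and the effective flux of \cite{LT}:
\[
w=v+\nabla J\theta,\qquad\phi=\dv w=\dv v-\Gamma\theta,\qquad\zeta=\curl w=\curl v .
\]
Note that $\Lambda^bv+\nabla\theta=\Lambda^bw+\nabla J\theta$ and $\dv(v\cdot\nabla u)=\dv(u\cdot\nabla v-u\dv v)$. With $F_0=g+\nabla J(h-\theta-\dv v)$, we obtain
\begin{gather}
(\partial_t+\Lambda^b)w=F_0-u\cdot\nabla v-v\cdot\nabla u-\nabla J\dv(u\theta),\label{w}\\
(\partial_t+\Lambda^b)\phi=\dv(F_0+H),\qquad H=u\dv v-2u\cdot\nabla v+\Gamma(u\theta),\label{phi}\\
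D_t\theta=h-\phi-\Gamma\theta .\label{th2}
\end{gather}
Since $\dv(v\otimes v)=\frac12\nabla|v|^2+\zeta v^\perp+v\dv v$, the vorticity satisfies
\begin{equation}\label{om}
D_t\omega+\Lambda^a\omega+\Gamma\curl(\theta v)=\curl\big(f-\zeta v^\perp-\phi v+[\Gamma,v]\theta\big).
\end{equation}
In the next three propositions we assume $\alpha\ge1$, and $q_0,q_1$ are as in Lemma \ref{end} and its proof.

\begin{proposition}[$L^{q_0}$ of the temperature]\label{temp}
We have $\|\theta\|_{L^\infty L^{q_0}}+\|D_t\theta\|_{L^1L^{q_0}}\le C$. For $2\le q<\infty$,
\begin{equation}\label{thq}
\|\theta(t)\|_q\le C_q\Big(1+\int_0^t\|u\|_4\|(\nabla v,\theta)\|_4\,ds\Big).
\end{equation}
\end{proposition}

\begin{proof}
Apply Duhamel's formula to \eqref{phi}. Since $\phi(0)$ and $F_0$ are bounded in $L^2$, their contributions are bounded in $L^1L^q$ for $2\le q<\infty$, by \eqref{heat}. By Lemma \ref{end} and \eqref{en}, the contribution of $H$ has norm in $L^1L^{q_0}$ at most
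\[
C\int\|u\|_{H^{a/2}}\|(\nabla v,\theta)\|_2\,dt\le C .
\]
Its norm in $L^1(0,t;L^q)$ is at most $C_q\int_0^t\|H\|_2\,ds$. Both claims now follow from \eqref{th2} and Gronwall's inequality.
\end{proof}

We now introduce the modified vorticity
\[
G=\omega+R(\theta v).
\]
By \eqref{om}, $D_tG+\Lambda^aG=F$, where $F=F_1+F_2-R(\theta\Lambda^bw)$ and
\begin{align*}
F_1&=\curl\big(f-\zeta v^\perp-\phi v+[\Gamma,v]\theta\big)+R_1(\theta v)+R\big((h-\dv v)v\big),\\
F_2&=R\big(\theta(g-\nabla J\theta-v\cdot\nabla u)\big)-[R,u\cdot\nabla](\theta v).
\end{align*}

\begin{proposition}[$H^1$ of the velocity]\label{h1}
For every $2\le q<\infty$,
\[
\|(u,v)\|_{L^\infty H^1}+\|w\|_{L^2H^b}+\|v\|_{L^4L^\infty}+\|\nabla v\|_{L^2L^q}+\|\theta\|_{L^\infty L^q}\le C_q .
\]
\end{proposition}

\begin{proof}
Set
\[
Y=e+\|(G,\Lambda^{b/2}w)\|_2^2,\qquad B=Y+\|(\Lambda^{a/2}G,\Lambda^bw)\|_2^2,\qquad V=1+\|v\|_\infty+\|v\|_{H^{b/2}} .
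\]
The temperature is bounded in $L^2\cap L^{q_0}\subset L^4$. The definitions of $G$ and $w$, with the Sobolev and Ladyzhenskaya inequalities, therefore give
\begin{equation}\label{el}
\begin{gathered}
\|u\|_{H^1}+\|v\|_{H^{b/2}}\le CY^{1/2},\qquad\|u\|_4\le CY^{1/4},\qquad\|G\|_{q_1}+\|w\|_{H^2}\le CB^{1/2},\\
\|(\nabla v,\nabla w)\|_4^2\le C(1+\|\nabla w\|_2\|\Delta w\|_2)\le C\min\{V,Y^{1/2}\}B^{1/2}.
\end{gathered}
\end{equation}
By Lemma \ref{com}, and since $1/q_1'=1/2+1/q_0$,
\begin{align*}
\|F_1\|_2&\le CV(1+\|w\|_{H^2})+C\|(\nabla v,\nabla w,\theta)\|_4^2\le CVB^{1/2},\\
\|F_2\|_{q_1'}&\le C\|\theta\|_{q_0}(1+\|v\|_\infty\|\nabla u\|_2)\le CVY^{1/2}.
\end{align*}
The right side of \eqref{w} has $L^2$ norm at most $CVY^{1/2}+CV^{1/2}Y^{1/4}B^{1/4}$. Test the equation for $G$ with $G$, and \eqref{w} with $\Lambda^bw$. Young's inequality yields
\begin{equation}\label{Y}
Y'+\tfrac32B\le CV^2Y+2\int|\theta||\Lambda^bw||R^*G|\,dx .
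\end{equation}

By Proposition \ref{temp}, we can divide the time interval into at most $1+C/\ep$ intervals, on each of which $\int\|D_t\theta\|_{q_0}dt\le\ep$. Let $[t_0,t_1]$ be one of them, and put $K=\|\theta(t_0)\|_{2q_0}$. Integrating along the measure-preserving flow of $u$, we write $\theta=\theta'+\theta''$ on this interval, with $\|\theta'\|_{2q_0}=K$ and $\|\theta''\|_{q_0}\le\ep$. The last term of \eqref{Y} is then at most
\[
C\|\Lambda^bw\|_2\big(K\|G\|_2^{1/2}\|G\|_{q_1}^{1/2}+\ep\|G\|_{q_1}\big)\le CKY^{1/4}B^{3/4}+C\ep B .
\]
Fixing $\ep$ small, independently of $K$, we get $Y'+B\le C(K^4+V^2)Y$.

Let $k=1+\|v\|_{H^{b/2}}^2$. Then $\int k\,dt\le C$ and $k\le CY$. The Br\'ezis--Wainger inequality \cite{BW},
\[
\|v\|_\infty^2\le C(1+\|v\|_{H^1}^2)\log(e+\|v\|_{W^{1,4}}),
\]
gives $V^2\le Ck\log B$. Apply $x\log B\le B/2+x\log(2x)$ with $x=CkY\le C'Y^2$. We obtain
\[
Y'+\tfrac12B\le C(K^4+k)\,Y\log Y\qquad\text{on }[t_0,t_1].
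\]
This bounds $\sup Y+\int B\,dt$ on $[t_0,t_1]$ in terms of $Y(t_0)$ and $K$. By \eqref{thq} and \eqref{el}, $K\le C(1+\int_0^{t_0}B\,dt)$. Induction over the intervals gives $\sup Y+\int B\,dt\le C$, and the proposition follows from \eqref{thq} and \eqref{el}.
\end{proof}

\begin{proposition}[Lipschitz bound]\label{lip}
We have $L(T')\le C$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that $\|R(\theta\Phi)\|_r\le C\|\Phi\|_r$ for every vector field $\Phi$. If $\alpha>1$, then $R$ has negative order, and the claim follows from the $L^q$ bounds on $\theta$. If $\alpha=1$, then \eqref{exp} forces $r\ge m>2$, so $\theta_0$ and $h$ are bounded. By Proposition \ref{h1}, $F_0+H-g$ is bounded in $L^1L^q$ for $2\le q<\infty$. As $g\in L^\infty L^r$ with $r>2$, \eqref{phi} and \eqref{heat} bound $\phi$ in $L^1L^\infty$. Then \eqref{th2} gives $\|\theta\|_{L^\infty L^\infty}\le C$, and the claim follows.

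\emph{Step 2.} Let $\cN$ and $r_1$ be as in Lemma \ref{td}, fix $\tilde r\in(r,r_1)$, and put $V_0=1+\|v\|_\infty$, which is bounded in $L^4$ in time. For $2\le q<\infty$ we have $\|\theta v\|_q\le C_q$, hence $\|\nabla u\|_q\le C_q(1+\|G\|_q)$. Step 1 and Lemma \ref{com} give
\begin{align*}
\|F\|_r&\le CV_0\big(1+\|G\|_r+\|\Lambda^bw\|_r\big)+C\|(\nabla v,\nabla w)\|_{2r}^2+C\|G\|_{\tilde r},\\
\|(\partial_t+\Lambda^b)w\|_r&\le CV_0(1+\|G\|_r)+C\|\nabla v\|_{2r}.
\end{align*}
Also $\|G(0)\|_r+\|\Lambda^{b-1}w(0)\|_r\le C$. Use $\|G\|_{\tilde r}\le\ep\|G\|_{r_1}+C_\ep\|G\|_r$, together with \eqref{td1} and \eqref{mr}. For small $\ep$ we find
\[
\cN(t)\le C+C\|V_0\cN\|_{L^{4/3}(0,t)} .
\]
By Gronwall's inequality, $\cN$ and $\|\Lambda^bw\|_{L^{4/3}L^r}$ are bounded.

\emph{Step 3.} We have $\|\nabla u\|_\infty\le C+C\sum_{j\ge0}\|\Delta_j\omega\|_\infty$. Take $n$ in \eqref{td2} so large that the term containing $L$ is absorbed. Then
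\begin{equation}\label{L}
L(t)\le C+C\int_0^t\sum_{j\ge0}2^{(1-\alpha)j}\|\Delta_j(\theta v)\|_\infty\,ds .
\end{equation}
If $\alpha>1$, the sum is at most $C\|\theta v\|_q\le C$ for large $q$, and we are done. Let $\alpha=1$. By Step 2, $\nabla\phi$ is bounded in $L^1(L^2\cap L^r)$, so \eqref{th2} gives $\|\nabla\theta(t)\|_m\le Ce^{L(t)}$. Since $m>2$ and $\theta$ is bounded,
\[
\sum_{j\ge0}\|\Delta_j(\theta v)\|_\infty\le C\|v\|_{W^{1,m}}\sum_{j\ge0}\min\{1,2^{(2/m-1)j}e^{L}\}\le C\|v\|_{W^{1,m}}(1+L).
\]
Gronwall's inequality applied to \eqref{L} finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of the existence part of Theorem \ref{main}}]
Suppose first that the data and forces are smooth. Fix $q>4/a$ and an integer $n\ge3$, and write $U=(u,v,\theta)$. The usual commutator estimate and the embedding $H^{a/2}\subset L^{2q/(q-2)}$ give
\[
\|[\nabla^n,u\cdot\nabla]U\|_2\le C\|\nabla u\|_\infty\|U\|_{H^n}+C\|u\|_{H^{n+a/2}}\|\nabla U\|_q .
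\]
Also $\|\dv(v\otimes v)\|_{H^n}\le C\|v\|_\infty\|v\|_{H^{n+1}}$ and $\|v\cdot\nabla u\|_{H^{n-1}}\le C\|U\|_{W^{1,q}}\|U\|_{H^n}$. Absorbing the highest derivatives into the dissipation, we get
\[
\frac d{dt}\|U\|_{H^n}^2\le C\big(1+\|\nabla u\|_\infty+\|U\|_{W^{1,q}}^2\big)\|U\|_{H^n}^2+C\|(f,g,h)\|_{H^n}^2 .
\]
Friedrichs' method thus yields a local smooth solution. By this inequality and Proposition \ref{cond} with $m=r=q$, it continues as long as $L$ stays bounded. So it exists on $[0,T_0]$ in all cases, and for all time if $\alpha\ge1$, by Proposition \ref{lip}.

In general, mollify the data and forces. The resulting solutions are uniformly bounded in the strong class on $[0,T_0]$, and on every $[0,T]$ if $\alpha\ge1$. By the Aubin--Lions lemma, a subsequence converges in $C_tL^2_{\rm loc}$, and the limit solves the Cauchy problem. It inherits the bounds by weak lower semicontinuity and Fatou's lemma.
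\end{proof}

\section{Uniqueness of solutions}\label{un}

\begin{proof}[\textbf{Proof of the uniqueness part of Theorem \ref{main}}]
Let $(u_i,v_i,\theta_i)$, $i=1,2$, be strong solutions with the same data and forces, and let $(u,v,\theta)$ be their difference. Fix $\max\{2/r,a/2\}<\sigma<a$, and put $s=\sigma-a/2$ and $\gamma=b-2$. Then $0<s<1$ and $2s<\sigma$. With time norms taken over $(0,t)$, set
\[
D=\|v\|_{L^\infty H^{-\gamma/2}}+\|v\|_{L^2H^1}.
\]

We test the equation
\[
\partial_tu+u_1\cdot\nabla u+\Lambda^au+\nabla p=-u\cdot\nabla u_2-\dv(v_1\otimes v+v\otimes v_2)
\]
with $(1+\Lambda^{2s})u$. The double integral formula for the $\dot H^s$ inner product, followed by an integration by parts, gives
\[
|\langle u_1\cdot\nabla u,\Lambda^{2s}u\rangle|\le C\iint\frac{|u_1(x)-u_1(y)||u(x)-u(y)|^2}{|x-y|^{3+2s}}\,dx\,dy\le C\|\nabla u_1\|_\infty\|u\|_{H^s}^2 .
\]
Since $\sigma>2/r$, we have $\|u\cdot\nabla u_2\|_2\le C\|u\|_{H^\sigma}$. The last term of the equation is bounded by $C_q\|v\|_{H^1}$ in $L^q$ for every $1<q<2$, hence in $H^{2s-\sigma}$. The right side therefore contributes at most $C\|u\|_{H^\sigma}(\|u\|_{H^{2s}}+\|v\|_{H^1})$. Interpolation and Gronwall's inequality yield
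\[
\|u\|_{L^\infty H^s}+\|u\|_{L^2H^\sigma}\le CD .
\]

Next, $\partial_t\theta+u_1\cdot\nabla\theta=-u\cdot\nabla\theta_2-\dv v$. By \eqref{exp} and the H\"older and Sobolev inequalities, $\|u\cdot\nabla\theta_2\|_{H^{-\gamma}}\le C\|u\|_{H^\sigma}\|\nabla\theta_2\|_m$. The flow of $u_1$ is bi-Lipschitz and preserves measure. Composition with it is thus bounded on $H^\gamma$ and, by duality, on $H^{-\gamma}$. Hence $\|\theta\|_{L^\infty H^{-\gamma}}\le CD$.

Finally,
\[
(\partial_t+\Lambda^b)v=-\nabla\theta-u_1\cdot\nabla v-v\cdot\nabla u_1-\dv(u\otimes v_2+v_2\otimes u)+u\dv v_2 .
\]
As $u_1,v_2\in L^\infty H^1$, the right side has norm in $H^{-1-\gamma}$ at most $C(\|\theta\|_{H^{-\gamma}}+\|v\|_{H^{1/2}}+\|u\|_{H^s})$. The energy estimate in $H^{-\gamma/2}$ and interpolation give
\[
D\le Ct^{1/2}D+C\|v\|_{L^2H^{1/2}}\le Ct^cD
\]
for some $c>0$. So the solutions agree on a time interval whose length depends only on their norms. Repeating the argument covers $[0,T]$.
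\end{proof}

\section{Finite-time blow-up}\label{bl}

Now $0<\alpha<1$. We first solve, up to admissible errors, the reduced system
\[
\Lambda^\alpha\omega=\curl(\vartheta\nu),\qquad D_t\vartheta=0,\qquad\nu=(1,1).
\]
For a perturbation $(\nabla^\perp\psi,\vartheta)$ of a fluid at rest with temperature $-x_2$, the errors are
\[
E_1=\Lambda^\alpha\Delta\psi-(\partial_1-\partial_2)\vartheta,\qquad E_2=\partial_t\vartheta+\nabla^\perp\psi\cdot\nabla(\vartheta-x_2),
\]
where $\nabla^\perp=(-\partial_2,\partial_1)$. The next proposition produces a smaller region at rest, with a much steeper temperature.

\begin{proposition}[One layer]\label{layer}
Let $\ep>0$ be sufficiently small in terms of $\alpha$, and let $\delta=\ep(1-\alpha)/4$. For large $\rho$, put $\lambda=\rho^{-(1-4\ep)/\alpha}$. There are smooth functions $\psi,\vartheta$ on $\R^2\times(-\infty,0]$, supported in $\{|x|\le3,\ |t|\le\rho^\alpha\log^2\rho\}$, such that:
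\begin{enumerate}
\item[(i)] $\psi=0$ and $\nabla(\vartheta-x_2)=(-\rho^{1-3\ep},0)$ for $|x|\le3\lambda$, $|t|\le\rho^{\alpha-\delta}$;
\item[(ii)] $\|E_1\|_q+\rho^\alpha\|\nabla E_2\|_q\le C\rho^{-1+6\ep}$ for $t\le0$ and $\alpha(1-\ep)\le2/q\le1$;
\item[(iii)] the derivatives of $\psi,\vartheta$ of order at most three are bounded by $C\rho^{3/\alpha}$.
\end{enumerate}
The constant $C$ does not depend on $\rho$.
\end{proposition}

We begin with a lemma on functions of $(y,s)\in\R^2$. Hats denote the Fourier transform in $y$, and $M=\partial_y^{-1}|\partial_y|^{-\alpha}$. Fix an integer $N\ge2$. A \emph{wave} is a real solution of $A_s=|\partial_y|^{-\alpha}A$ with $\hat A(\cdot,0)\in C_c^\infty(\R\setminus\{0\})$. It is \emph{null} if
\[
\int k^j|k|^{-\alpha l}\hat A(k,0)\,dk=0\qquad\text{for all integers }-2\le j\le N,\ 0\le l\le N+2 .
\]
A function is \emph{flat} if its derivatives of order at most $N$ vanish at the origin. If $A$ is null, then $A$, $MA$, $M^2A$ and $M\partial_y^{-1}A$ are flat.

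\begin{lemma}[Prescribing derivatives]\label{ctrl}
There is a null wave $A$, with spectrum in $1<|k|<2$, with the following property. Given real numbers $p_{jl}$ and $d_j$, $0\le j,l\le N$, there are a null wave $B$ with spectrum in $3<|k|<4$ and a real solution $W$ of
\begin{equation}\label{W}
W_s-|\partial_y|^{-\alpha}W=(MB)A_y-(MA)_yB,\qquad\hat W(\cdot,0)\in C_c^\infty(\R\setminus\{0\}),
\end{equation}
such that $\partial_y^j\partial_s^lMW(0,0)=p_{jl}$ and $\partial_y^jW(0,0)=d_j$. The pair $(B,W)$ can be chosen to depend linearly on $(p,d)$.
\end{lemma}

\begin{proof}
The functions $k^j$ and $k^{j-1}|k|^{-\alpha}$ are linearly independent. So we can meet the conditions on $d_j$ and $p_{j0}$ by adding a wave to $W$. It remains to attain arbitrary $p_{jl}$, $l\ge1$, with $W(\cdot,0)=0$.

For a nonzero array $c=(c_{jl})_{l\ge1}$, consider the bilinear form $T_c(A,B)=\sum c_{jl}\partial_y^j\partial_s^lMW(0,0)$ on waves with the stated spectra. We claim that it has infinite rank. Up to a constant, its kernel with respect to $\hat A(k_1,0)\hat B(k_2,0)$ is
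\[
\mathcal K(k_1,k_2)=\Big(\frac{k_1}{k_2|k_2|^{\alpha}}-\frac1{|k_1|^{\alpha}}\Big)\sum_{j,l}c_{jl}(ik)^{j-1}\sum_{n=0}^{l-1}\Omega^n|k|^{-\alpha(l-n)},
\]
where $k=k_1+k_2$ and $\Omega=|k_1|^{-\alpha}+|k_2|^{-\alpha}$. For $k_2\in(3,4)$, this is analytic in $k_1\in(-k_2,0)$. The first factor and $\Omega$ are analytic and nonzero at $k_1=-k_2$. For $k>0$, write the double sum as $\sum_\mu k^\mu P_\mu(\Omega)$, with distinct exponents $\mu$ and nonzero polynomials $P_\mu$. The highest power of $\Omega$ comes with exponents $j-1-\alpha$, so some $\mu$ is not an integer. Take the least such $\mu$. For all but finitely many $k_2$ we have $P_\mu(2k_2^{-\alpha})\ne0$, and then $\mathcal K(\cdot,k_2)$ has no analytic continuation to $-k_2$.

These functions $\mathcal K(\cdot,k_2)$ are linearly independent on $(-2,-1)$. Indeed, a linear relation would continue analytically up to $-k_2$ for the smallest $k_2$ that occurs, and only one term is singular there. This proves the claim. The rank is still infinite on null waves, since they have finite codimension.

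We conclude by a maximal rank argument of the type of Amitsur's lemma \cite{Am}. Restrict $A$ and $B$ to null waves, and choose $A$ so that the map $c\mapsto T_c(A,\cdot)$ has maximal rank. Let $T_{c^i}(A,\cdot)$ be a basis of its range. Suppose that $T_c(A,\cdot)=0$ for some $c\ne0$. For any $A'$ and $\tau\ne0$, maximality shows that the functionals $T_{c^i}(A+\tau A',\cdot)$ and $T_c(A',\cdot)=\tau^{-1}T_c(A+\tau A',\cdot)$ are linearly dependent. Letting $\tau\to0$, we find that $T_c(A',\cdot)$ lies in the span of the $T_{c^i}(A,\cdot)$. This contradicts the claim. So $c\mapsto T_c(A,\cdot)$ is injective, which means that $B\mapsto(\partial_y^j\partial_s^lMW(0,0))_{l\ge1}$ is onto.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{layer}}]
Put $\eta=\rho^{-\ep}$ and $\kappa=\rho^{\ep-1}$. In the variables $(y,z,s)=(\rho x_1,x_2,\rho^{-\alpha}t)$, we look for
\[
\vartheta^0=\eta\Theta,\qquad\psi^0=\eta\rho^{-1-\alpha}\Psi,\qquad\Psi=M\Theta-\eta\kappa M\partial_y^{-1}\Theta_z .
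\]
Denote their errors by $E_1^0,E_2^0$. With $\{\Psi,\Theta\}=\Psi_y\Theta_z-\Psi_z\Theta_y$, we have
\begin{equation}\label{thin}
|\partial_1|^\alpha\partial_1^2\psi^0=(\partial_1-\partial_2)\vartheta^0,\qquad E_2^0=\eta\rho^{-\alpha}\big(\Theta_s-\Psi_y+\eta\{\Psi,\Theta\}\big).
\end{equation}
The integer $N$ will be large in terms of $\alpha$ and $\ep$, and constants may depend on it. Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$.

\emph{Step 1: classes of profiles.} Let $\cS$ consist of the $\rho$-dependent real functions $F(y,z,s)$, $s\le1$, such that $\hat F$ is supported in $\{|k|\le C,\ |z|\le2\}$ and
\[
|\partial_k^i\partial_z^j\partial_s^l\hat F|\le C_{ijl}(\log\rho)^C\kappa^{-i}e^{cs}\qquad\text{for all }i,j,l,
\]
with positive constants independent of $\rho$. Let $\cS_0$ be the subclass with $\hat F=0$ for $|k|\le\kappa$, and let $\cS_\mu=|\partial_y|^\mu\cS_0$. Then $\cS_\alpha\subset\cS_0\subset\cS_{-1}$. The operator $\kappa\partial_y^{-1}$ preserves each $\cS_\mu$, and $M\cS_\alpha\subset\cS_{-1}$. The multiplier $\Pi$ with symbol $1-\chi(k/\kappa)$ maps $\cS$ to $\cS_0$.

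We also have $\cS_{-1}\cdot\cS\subset\cS$. To see this, put all $k$-derivatives of the convolution on the second factor and use $\int_\kappa^Cdk/k\le C\log\rho$. In particular, $\{\cS_{-1},\cS_\alpha\}\subset\cS$.

Finally, for $F\in\cS_0$, the equation $\Theta_s-|\partial_y|^{-\alpha}\Theta=F$ on $s\le0$ has a solution in $\cS_\alpha$, namely
\begin{equation}\label{duh}
\hat\Theta(s)=-\int_0^\infty e^{-\tau|k|^{-\alpha}}(\chi_1\hat F)(s+\tau)\,d\tau .
\end{equation}
Here $\chi_1(s)$ is smooth, equals $1$ for $s\le0$ and vanishes for $s\ge1/2$. Indeed, $|\partial_k^ie^{-\tau|k|^{-\alpha}}|\le C_i\kappa^{-i}e^{-\tau|k|^{-\alpha}/2}$. We may decrease $c$ so that $c\le|k|^{-\alpha}/4$ on the support, and then the integral gains a factor $|k|^\alpha$.

\emph{Step 2: the expansion.} We construct $\Theta_0,\dots,\Theta_N\in\cS_\alpha$ as follows. Put $\Theta_{-1}=\Theta_{N+1}=0$ and $\Psi_n=M\Theta_n-\kappa M\partial_y^{-1}\partial_z\Theta_{n-1}$. For $n\le N$ we require
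\begin{gather}
\partial_s\Theta_n-|\partial_y|^{-\alpha}\Theta_n=-\kappa M\partial_z\Theta_{n-1}-\Pi\sum_{i+j=n-1}\{\Psi_i,\Theta_j\}\qquad(s\le0),\label{hier}\\
\Psi_n\ \text{ and }\ \Theta_n(y,z,0)+\delta_{n2}\,y\ \text{ are flat},\label{flat}
\end{gather}
where $\delta_{n2}$ is the Kronecker symbol. By Step 1, the right side of \eqref{hier} lies in $\cS_0$.

Take $\Theta_0=\chi(z)A$, with $A$ from Lemma \ref{ctrl}, and define $\Theta_1$ by \eqref{duh}. Then $\Theta_1=\Psi_1=0$ for $|z|<1$, so \eqref{flat} holds for $n=0,1$.

For $n\ge2$, first define $\Theta_n$ by \eqref{duh}. We then correct it. Given $0\le i\le N$ and a pair $(B,W)$ from Lemma \ref{ctrl}, add $\chi(z)z^{i+1}B/(i+1)$ to $\Theta_{n-1}$. Since $B$ is a null wave, \eqref{hier} and \eqref{flat} still hold at all orders below $n$. At order $n$, the added term interacts only with $(\Psi_0,\Theta_0)$. So the right side of \eqref{hier} changes by a function with spectrum in $1\le|k|\le6$, where $\Pi$ is the identity. For $|z|<1$, this change is
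\[
z^i\big((MB)A_y-(MA)_yB-\kappa MB\big).
\]
Restore \eqref{hier} by adding to $\Theta_n$ the corresponding solution with value $\chi(z)z^iW(y,0)$ at $s=0$. This solution belongs to $\cS_\alpha$, because its spectrum lies in a fixed compact subset of $\R\setminus\{0\}$. For $|z|<1$, the changes in $\Theta_n$ and $\Psi_n$ are
\[
z^i(W-\kappa sMB)\qquad\text{and}\qquad z^i\big(MW-\kappa sM^2B-\kappa M\partial_y^{-1}B\big).
\]
Up to flat functions, these are $z^iW$ and $z^iMW$. By Lemma \ref{ctrl}, one correction for each $i$ achieves \eqref{flat}. The Taylor coefficients to be corrected are $O((\log\rho)^C)$, so the corrections stay in $\cS_\alpha$. This completes the induction.

Set $\Theta=\sum_{n\le N}\eta^n\Theta_n$, so that $\Psi=\sum_{n\le N+1}\eta^n\Psi_n$. By \eqref{thin} and \eqref{hier},
\begin{equation}\label{E20}
E_2^0=\eta\rho^{-\alpha}\big((1-\Pi)Q+\eta^{N+1}Q'\big),\qquad Q,Q'\in\cS .
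\end{equation}

\emph{Step 3: the errors.} Call a term \emph{negligible} if its $(x,t)$-derivatives of order at most five are $O(\rho^{-P})$ in $L^2_x\cap L_x^\infty$, uniformly in time on the region considered, where $P\to\infty$ as $N\to\infty$. The term containing $Q'$ is negligible.

The Fourier transform of $\vartheta^0$ in $x$ is supported in $|\xi_1|\ge\rho\kappa\ge1$ and bounded by $C\rho^{-1}\langle\xi_2\rangle^{-10}$. On that set, $|\xi|^{2+\alpha}-|\xi_1|^{2+\alpha}\le C|\xi_1|^\alpha\langle\xi_2\rangle^3$. By \eqref{thin}, the transform of $E_1^0$ is therefore bounded by $C\rho^{-1}|\xi_1|^{-1}\langle\xi_2\rangle^{-6}$. The transform of the first term in \eqref{E20} is supported in $|\xi_1|\le2\rho^\ep$ and bounded by $C\rho^{-1-\alpha}\langle\xi_2\rangle^{-10}$. The Hausdorff--Young inequality gives
\begin{equation}\label{E0}
\|E_1^0\|_q\le C_q\rho^{-1}\quad(2\le q<\infty),\qquad\|\nabla E_2^0\|_q\le C\rho^{-1-\alpha+2\ep}\quad(2\le q\le\infty).
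\end{equation}

All derivatives of $\Theta$ and $\Psi$ are $O((\log\rho)^Ce^{cs}(1+\rho^\ep|x_1|)^{-i})$ for every $i$. So multiplying $\psi^0$ and $\vartheta^0$ by $\chi(x_1)\chi(2s/\log^2\rho)$ changes them by negligible terms. We do so and keep the notation. The support condition now holds, and \eqref{E0} remains true.

\emph{Step 4: the centre.} Let $\Xi=\chi(|x|/(3\lambda))\chi(\rho^{\delta-\alpha}t)$, and define
\[
\psi=(1-\Xi)\psi^0,\qquad\vartheta=\vartheta^0-\Xi\Upsilon,\qquad\Upsilon=\vartheta^0(x,t)-\vartheta^0(0,t)+\rho^{1-3\ep}x_1-x_2 .
\]
Then (i) and (iii) hold. For small $\ep$ we have $\rho\lambda\le\rho^{-\delta}$, so $|(y,z,s)|\le C\rho^{-\delta}$ on the support of $\Xi$. By \eqref{flat} and Taylor's formula, $\psi^0$ and $\vartheta^0(x,0)+\rho^{1-3\ep}x_1$ are negligible there. Hence so are $\partial_t\vartheta^0-E_2^0$ and $\partial_t\vartheta-E_2$.

Now \eqref{E0} gives $|\nabla\partial_t\Upsilon|\le C\rho^{-\alpha}$ there, and integration from $t=0$ gives $|\nabla\Upsilon|\le C$. Since $\Upsilon(0,t)=0$, it follows that
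\[
|\nabla(\Xi\Upsilon)|\le C,\qquad|\nabla\partial_t(\Xi\Upsilon)|\le C\rho^{\delta-\alpha}.
\]
For large $N$, and $q$ as in (ii), we conclude that
\[
\|E_1-E_1^0\|_q+\rho^\alpha\|\nabla(E_2-E_2^0)\|_q\le C\rho^\delta\lambda^{2/q}\le C\rho^{-1+6\ep}.
\]
Together with \eqref{E0}, this proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{blow}}]
We choose $\ep$ small in terms of $a,b$, then $m>2/\alpha$ close to $2/\alpha$, and then $\rho_0$ large. Let $\mu$ be the least positive number among $a/2$, $(1-\alpha)/2$ and $(b-2)/2$. We require $2/m\ge\max\{\alpha-\mu,\alpha(1-\ep)\}$ and define $r$ by $2/r=2/m-(b-2)$. Then $\mu\le2/r<a$, and \eqref{exp} holds.

\emph{Step 1: nesting the layers.} Let $\beta=(1+3\alpha)/4$ and
\begin{gather*}
\rho_{n+1}=\rho_n^{1+\ep/\beta},\qquad\sigma_n=\rho_n^\beta,\qquad\ell_n=\rho_n^{-\beta(1-4\ep)/(\alpha\ep)},\\
K_n=\sigma_n\ell_n^{-\alpha},\qquad\tau_n=\rho_n^{\alpha-\beta}\log^2\rho_n .
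\end{gather*}
Since $\alpha<\beta<1$ and $\delta=\ep(\beta-\alpha)$, for large $\rho_0$ we have $\tau_0\le1/2$, $\tau_n\downarrow0$ and
\begin{equation}\label{par}
\ell_{n+1}=\ell_n\rho_n^{-(1-4\ep)/\alpha},\qquad K_{n+1}=K_n\rho_n^{1-3\ep},\qquad\sigma_n\tau_{n+1}\le\rho_n^{\alpha-\delta}.
\end{equation}
Let $S(x_1,x_2)=(x_2,x_1)$, so that $S\nu=\nu$. Let $(\psi^{(n)},\vartheta^{(n)})$ be the layer with $\rho=\rho_n$, and set
\[
u_n=\sigma_n\ell_nS^n(\nabla^\perp\psi^{(n)})\Big(\frac{S^nx}{\ell_n},\sigma_n(t-1)\Big),\qquad\vartheta_n=K_n\ell_n\vartheta^{(n)}\Big(\frac{S^nx}{\ell_n},\sigma_n(t-1)\Big).
\]
Let $\vartheta_{-1}=-K_0x_2\chi(|x|)\chi_0(t)$, where $\chi_0$ is smooth, vanishes near $0$ and equals $1$ for $t\ge1/2$. Define $u=\sum_{n\ge0}u_n$ and $\vartheta=\sum_{n\ge-1}\vartheta_n$. On compact subintervals of $[0,1)$ these sums are finite.

The $n$th layer is supported in $\{|x|\le3\ell_n,\ t\ge1-\tau_n\}$. By Proposition \ref{layer}(i), \eqref{par} and induction, all earlier velocities vanish on this set, and the earlier temperatures have total gradient $-K_nS^n(0,1)$ there. So the errors of the layers simply add. For $2\le q\le m$, Proposition \ref{layer}(ii) gives
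\begin{equation}\label{res}
\|\Lambda^\alpha\omega-\curl(\vartheta\nu)\|_q+\|\nabla D_t\vartheta\|_q\le C+C\sum_n\ell_n^{2/q-\alpha}\sigma_n^2\rho_n^{-1-\alpha+6\ep}\le C .
\end{equation}
The series converges because $\sigma_n^2\rho_n^{-1-\alpha}=\rho_n^{-(1-\alpha)/2}$, and $\ell_n^{2/m-\alpha}\le\rho_n^\ep$ when $m$ is close enough to $2/\alpha$.

By Proposition \ref{layer}(iii), with $P_n=C\rho_n^{3+3/\alpha}$,
\[
|\nabla^j\partial_t^lu_n|\le P_n\ell_n^{1-j},\qquad|\nabla^j\partial_t^l\vartheta_n|\le P_n\ell_n^{1-\alpha-j},\qquad j+l\le2 .
\]
As $\ell_n\le\rho_n^{-1/(2\ep)}$, we have $\sum P_n^2\ell_n^\mu<\infty$ for small $\ep$. Also $u\cdot\nabla u=\sum u_n\cdot\nabla u_n$. Therefore, uniformly for $t<1$,
\begin{equation}\label{low}
\begin{gathered}
\|(u,D_tu)\|_{X_r}+\|\vartheta\|_{C^\mu}+\|\partial_t\vartheta\|_\infty+\||x|\nabla\vartheta\|_\infty\le C,\\
\|\nabla\vartheta\|_q\le C\quad\text{for }\alpha+\mu\le2/q\le1 .
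\end{gathered}
\end{equation}

\emph{Step 2: the full system.} Let $\iota=1$ if $b=2$, and $\iota=0$ otherwise. Define
\[
\theta=e^{-\iota t}\vartheta,\qquad w=\big((\nabla J\theta)(0,t)-\chi_0(t)e^{\iota t}\nu\big)\chi(|x|),\qquad v=w-\nabla J\theta .
\]
Define $f,g,h$ by \eqref{u}--\eqref{th}, choosing $p$ so that $\dv f=0$, and extend them by zero for $t\ge1$. All these functions are smooth for $t<1$ and vanish near $t=0$. It remains to bound the forces for $1/2\le t<1$.

The operator $\nabla J$ has an integrable kernel, and $\nabla^2J$ maps $C^\mu$ to $L^\infty$. By \eqref{low}, $w$ and $\partial_tw$ are bounded in every $H^n$, while $v$, $\nabla v$ and $\partial_tv$ are bounded in $L^2\cap L^\infty$. Hence
\[
g=D_tv+\Lambda^bw+\nabla J\theta+v\cdot\nabla u
\]
is bounded in $L^2\cap L^r$. Next,
\[
h=e^{-\iota t}D_t\vartheta+\dv w+(\Gamma-\iota)\theta .
\]
The first term is supported in a fixed ball, so it is bounded in $X_m$ by \eqref{res}. If $b=2$, the last term is $-J\theta$, which is bounded in $X_m$. If $b>2$, it is bounded in $X_m$ by \eqref{low} and the smoothing of $\Gamma$, because $\alpha+\mu-2/m\le2\mu\le b-2$.

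The force $f$ is bounded in $L^2$ by \eqref{low}, so it suffices to bound $\curl f$ in $L^2\cap L^r$. We use \eqref{om}. The terms $D_t\omega$ and $\curl(\zeta v^\perp+\phi v-[\Gamma,v]\theta)$ are bounded by \eqref{low} and Lemma \ref{com}. Since $v(0,t)=-e^{\iota t}\nu$ and $\Lambda^a=\Gamma\Lambda^\alpha+\Lambda^aJ$, the remaining terms are
\[
\Lambda^a\omega+\Gamma\curl(\theta v)=\Gamma\big(\Lambda^\alpha\omega-\curl(\vartheta\nu)\big)+\Lambda^aJ\omega+\Gamma\curl\big(\theta\,(v-v(0,t))\big).
\]
The first term on the right is bounded by \eqref{res}, as $\Gamma$ maps $L^m$ to $L^r$. The second is bounded by \eqref{low}. So is the third, because $\theta(v-v(0,t))$ is uniformly Lipschitz and supported in a fixed ball. Thus \eqref{data} holds.

\emph{Step 3: blow-up.} At time $1-\tau_n$, all layers of index at least $n$ vanish, and $|\nabla\vartheta|=K_n$ for $|x|\le3\ell_n$. Hence
\[
\|\nabla\theta(1-\tau_n)\|_m\ge cK_n\ell_n^{2/m}\ge c\sigma_n\to\infty .
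\]
By Proposition \ref{cond}, this forces $\int_0^1\|\nabla u\|_\infty\,dt=\infty$.
\end{proof}

\end{document}
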